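\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}[1][]{\medskip\noindent\textit{Proof#1 -- }}
\newcommand{\End}{\hfill$\blacksquare$\medskip}

\title{The peak algebra and Eulerian lattices without small intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a representation of the peak algebra in which the
generating series of the complete functions is a polynomial, we construct
Eulerian lattices of every rank $n\ge 7$ whose intervals of rank $7$ are all
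arbitrarily large. Hence the conjectures of Perles and Kalai on the
unavoidable quotients and faces of polytopes do not extend to Eulerian
lattices. The number $7$ cannot be replaced by $5$.
\end{abstract}

\maketitle

\section{Introduction}

The peak algebra is the second term $\Sym(2)$ of the sequence of Hopf
algebras which Krob and Thibon \cite{KT} obtain from the $(1-q)$-transform of
noncommutative symmetric functions at roots of unity. It is also the algebra
of flag numbers of Eulerian posets \cite{BL,BMSW}. Its relations are the
generalized Dehn--Sommerville equations of Bayer and Billera \cite{BB}, and
its product is Kalai's convolution \cite{K88}.

One of the main uses of this algebra has been to show that large polytopes
contain small ones. By Euler's formula, every $3$-polytope has a face with at
most five sides, and has a triangle as a face or as a vertex figure. Kalai
conjectured that every polytope of sufficiently high dimension has a $d$-face
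which is a simplex or a combinatorial cube, and proved it for $d=2$
\cite{K90}. Perles conjectured that it has a $d$-simplex as a quotient, that
is, that its face lattice has a Boolean interval of rank $d+1$ (see
\cite{MKK}). Either conjecture implies that some finite list of
$d$-dimensional quotients is unavoidable. For $d=3$, Meisinger, Kleinschmidt
and Kalai \cite{MKK} proved the existence of such a list, as well as the
conjecture of Perles, by convolution of flag inequalities. Recent progress
can be found in \cite{DFGLZ}.

Euler's argument needs only the Euler relation and the lattice property. It
is therefore natural to ask for which $k$ the following holds.
\begin{itemize}
\item[$(U_k)$] \emph{There is a finite list of lattices of rank $k$ such that
every Eulerian lattice of sufficiently large rank has an interval in the list.}
\end{itemize}
Our main result is that \emph{$(U_k)$ is false for all $k\ge 7$}
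(Theorem~\ref{th:main}). In particular, there are Eulerian lattices of every
rank with no interval isomorphic to the face lattice of a $6$-simplex or of a
$6$-cube. Thus no argument based only on the Euler relation and the lattice
property, whether linear or not, can prove either conjecture. We also show
that \emph{$(U_k)$ is true for $k\le 5$} (Theorem~\ref{th:five}).

The reason for the failure lies in the noncommutativity of $\Sym(2)$. The
Euler relation reads $\sigma(t)\sigma(-t)=1$, and lattices without small
intervals correspond in the limit to polynomial solutions. A scalar polynomial
solution is constant, but there are matrix solutions of degree five which
satisfy the inequalities that we need. Most of the work consists in turning
one of them into finite lattices which are exactly Eulerian. The idea of
enlarging the intervals between two given ranks comes from the limit posets of
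Billera and Hetyei \cite{BiH} and of Bayer and Hetyei \cite{BaH}, which are in
general not lattices. To preserve the lattice property we use a covering
theorem from a preprint of Otto \cite{O1}, who has applied such coverings to
amalgamation problems \cite{O2}. This is the only substantial result used
without proof.

The case $k=6$ remains open. Our lattices have disconnected open intervals of
large rank, so they do not decide the conjectures for polytopes or spheres.

\section{Preliminaries}

For noncommutative symmetric functions we follow \cite{NCSF,KT}. All posets
are finite and graded, with a least element $\hat0$ and a greatest element
$\hat1$.

\subsection{Eulerian lattices}

Let $L$ have rank $k\ge1$ and rank function $\rho$. We denote by $e(L)$ its
number of maximal chains, and set
$$
\chi(L)=\sum_{\hat0<x<\hat1}(-1)^{\rho(x)-1}.
$$
Then $L$ is \emph{Eulerian} if its proper intervals of positive rank are
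Eulerian and $\chi(L)=1+(-1)^k$. In a given rank, only finitely many posets
satisfy $e(L)<M$.

The \emph{horizontal sum} of lattices of the same rank $k\ge2$ is obtained
from their disjoint union by identifying their least elements and identifying
their greatest elements. It is a lattice, its proper intervals are those of
the summands, and both $e$ and $\chi$ are additive.

\subsection{The peak algebra and flag numbers}

Let $\Sym$ be the free algebra on the complete functions $S_1,S_2,\dots$, and
let $\sigma(t)=\sum_{k\ge0}S_kt^k$, with $S_0=1$. The algebra $\Sym(2)$ is the
image of the endomorphism $\sigma(t)\mapsto\sigma(-t)^{-1}\sigma(t)$. This map
factors through the quotient of $\Sym$ by the \emph{Euler relation}
\begin{equation}\label{eq:euler}
\sigma(t)\sigma(-t)=1 .
\end{equation}
That quotient is generated by the $S_k$ with $k$ odd, and $\Sym(2)$ has a
basis indexed by the compositions with odd parts \cite{KT}. Hence the two
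algebras are isomorphic.

Given a poset $L$, we map $\Sym$ to its incidence algebra by sending $S_k$ to
the indicator function of the intervals of rank $k$. The value of
$S^I=S_{i_1}\cdots S_{i_r}$ on $[\hat0,\hat1]$ is the number of chains with
rank jumps $I$, and $L$ is Eulerian if and only if \eqref{eq:euler} holds in
its incidence algebra.

\begin{note}\label{note:odd}
We shall use the well-known fact that a poset of odd rank whose proper
intervals are Eulerian is Eulerian. Indeed, $\sigma(1)\sigma(-1)=1+c\,\delta$,
where $\delta$ is the indicator function of $[\hat0,\hat1]$. Conjugation by
$\sigma(1)$ gives $\sigma(-1)\sigma(1)=1+c\,\delta$, while changing signs in
odd ranks gives $\sigma(-1)\sigma(1)=1-c\,\delta$.
\end{note}

\subsection{Acyclic coverings of graphs}

Let $H\to B$ be a covering of graphs and let $\beta$ be a set of edges of $B$.
A \emph{$\beta$-coset} is the vertex set of a connected component of the
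spanning subgraph of $H$ formed by the edges above $\beta$. A \emph{coset} is
a $\beta$-coset for some $\beta$.

\begin{theorem}[Otto]\label{th:otto}
Every finite connected simple graph has a finite connected covering with the
following properties.
\begin{itemize}
\item[(O2)] A nonempty intersection of a $\beta$-coset and a $\beta'$-coset is
a $(\beta\cap\beta')$-coset.
\item[(O3)] Three cosets which meet pairwise have a common vertex.
\item[(O4)] If four cosets are arranged in a cycle and each meets the next,
then three consecutive ones have a common vertex.
\end{itemize}
\end{theorem}

This is the case $N=4$ of \cite[Theorem 9.4]{O1}, which provides a finite
$N$-acyclic groupoid generated by the edges of the given graph. The covering
is a component of its Cayley graph, and (O2), (O3), (O4) express the absence
of coset cycles of lengths $2$, $3$, $4$.

\section{A polynomial representation of the peak algebra}

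Fix $n\ge7$. A \emph{window} is an interval $J=[i,j]$ of integers with
$0\le i<j\le n$. Its \emph{length} is $|J|=j-i$, and a \emph{step} is a window
of length $1$. The step $[l-1,l]$ has type $E$ if $l$ is odd and type $F$ if
$l$ is even, so the \emph{type} of a window is an alternating word in $E$ and
$F$.

We also write $E$ and $F$ for the matrices, indexed by $0,\dots,n$, which have
an entry $1$ at $(l-1,l)$ for each step of that type and zeros elsewhere. Thus
$E^2=F^2=0$. Let $a=9/50$ and $\eps\ge0$. In the palindrome
\begin{equation}\label{eq:word}
(EF)^n\cdot EFEFE\cdot(FE)^n ,
\end{equation}
give the five central letters the weights $a,\frac12,1-2a,\frac12,a$, give the
other letters the weight $\eps$, and then divide all weights by $1+2n\eps$.
Let $Z(t)$ be the ordered product of the factors $1+twX$, one for each letter
$X$, where $w$ is its weight. Write its $(i,j)$ entry as $z_{ij}t^{j-i}$, and
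set $z_J=z_{ij}$ for $J=[i,j]$.

\begin{proposition}\label{prop:z}
The series $Z(t)$ satisfies \eqref{eq:euler}. In particular, if $J=[i,j]$ has
even length,
\begin{equation}\label{eq:z}
\sum_{i<l<j}(-1)^{l-i-1}z_{il}z_{lj}=2z_J .
\end{equation}
One has $z_J=1$ for $|J|=1$ and $z_J=\frac12$ for $|J|=2$. As $\eps\to0$, with
$b=(1-2a)/4$, the next values are asymptotic to
$$
\begin{array}{c|cccccc}
J& EFE&FEF&|J|=4&EFEFE&FEFEF&|J|=6\\ \hline
z_J& a(1-a)& b& ab& a^2b& 2n\eps\,ab& n\eps\,a^2b
\end{array}
$$
and for $|J|\ge6$, $z_J$ is asymptotic to a positive multiple of
$\eps^{|J|-5}$.
\end{proposition}

\Proof The inverse of $1+twX$ is $1-twX$, and the weighted word is a
palindrome, so $Z(t)^{-1}=Z(-t)$. The number $z_J$ is the total weight of the
subwords of \eqref{eq:word} equal to the type of $J$. This gives $z_J=1$ for a
step, whence $z_J=\frac12$ in length $2$ by \eqref{eq:z}. The table is
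obtained by listing the subwords with as many central letters as possible. A
subword has at most five central letters, and this number is attained for
every type of length between $6$ and $n$.
\End

\begin{example}
For $\eps=0$, we get a representation of $\Sym(2)$ in which $S_k=0$ for
$k\ge6$. The numbers $|J|!\,z_J$ in the first four columns are
$$
0.8856,\qquad 0.96,\qquad 0.6912,\qquad 0.62208 .
$$
They will be roughly the probabilities that a random maximal chain of our
lattice spans a Boolean interval in the window $J$.
\end{example}

\begin{note}
This representation does not come from polytopes. The inequality
$f_{03}-3f_0-3f_3+10\ge0$ for $4$-polytopes corresponds to
$S^{131}-3S^{14}-3S^{41}+10S_5$, whose value on $FEFEF$ at $\eps=0$ is
$a(2a-\frac12)<0$.
\end{note}

\section{Eulerian lattices without small intervals}

\subsection{Tiled networks}

We shall have to modify many lattices at once, in a way that agrees on the
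intervals which they share. The following notion keeps track of them.

A \emph{network} is a finite directed multigraph $\Lambda$ whose vertices have
ranks $0,\dots,n$ and whose edges raise the rank by one. It has a single
vertex $\hat0$ of rank $0$ and a single vertex $\hat1$ of rank $n$, and every
vertex lies on a path from $\hat0$ to $\hat1$. We write $X\le Y$ if there is a
path from $X$ to $Y$. A pair $X<Y$ is a \emph{segment}. Its window is given by
the ranks of $X$ and $Y$, and its set of paths is denoted by $P(X,Y)$.

\begin{definition}
A \emph{tiling} of $\Lambda$ is a set of subgraphs, called \emph{tiles}, such
that
\begin{itemize}
\item[(T1)] each tile is the Hasse diagram of a lattice, whose order is the
restriction of the order of $\Lambda$;
\item[(T2)] each path of $\Lambda$ is a maximal chain of exactly one tile;
\item[(T3)] each interval of a tile is a tile.
\end{itemize}
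\end{definition}

Single vertices count as tiles. A \emph{$J$-tile} is a tile with window $J$,
and a \emph{full tile} is a $[0,n]$-tile. The \emph{density} of a set of tiles
in a segment $X<Y$ is the number of its members going from $X$ to $Y$, divided
by $|P(X,Y)|$.

By (T2) and (T3), a tile $c$ from $X$ to $W$ and a tile $c'$ from $W$ to $Y$
are the intervals $[X,W]$ and $[W,Y]$ of exactly one tile $cc'$ from $X$ to
$Y$. Suppose that the set of all tiles has density $z_{il}+O(\eta)$ in every
segment with window $[i,l]$, and $z_{lj}+O(\eta)$ in every segment with window
$[l,j]$. Summing over $W$, we get for any segment $X<Y$ with window $[i,j]$
\begin{equation}\label{eq:count}
\sum_{c\text{ from }X\text{ to }Y}\#\{W\in c\text{ of rank }l\}
=|P(X,Y)|\,\bigl(z_{il}z_{lj}+O(\eta)\bigr).
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
For all $n\ge7$ and all $M$, there is an Eulerian lattice of rank $n$ in which
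every interval of rank $7$ has at least $M$ maximal chains.
\end{theorem}

\begin{corollary}
Given any finite list of lattices of ranks at least $7$, there are Eulerian
lattices of every rank with no interval in the list.
\end{corollary}

The proof rests on two lemmas. The first one provides tiles with the densities
prescribed by Proposition~\ref{prop:z}, and the second one allows us to merge
tiles.

\begin{lemma}\label{lem:start}
Fix $M$, and assume that Theorem~\ref{th:main} holds for this $M$ in ranks
$7,\dots,n-1$. Let $\eps>0$ be small enough. For any numbers $y_J$
$(3\le|J|<n)$ close enough to the $z_J$, and any $\omega>0$, there is a tiled
network with a set of \emph{good} tiles, of ranks $3,\dots,n-1$, such that:
\begin{itemize}
\item[(i)] every tile of rank $2$ has one or two maximal chains;
\item[(ii)] a good tile is Eulerian, its intervals of rank at least $3$ are
good, and its number of maximal chains is bounded in terms of $n$ and $M$
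only; this number is at least $M$ if the tile has rank $7$;
\item[(iii)] in every segment with window $J$, $3\le|J|<n$, the density of the
good tiles is within $\omega$ of $y_J$, and at least $1/\omega$ paths are not
maximal chains of good tiles.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:glue}
Let $\Lambda$ be a tiled network and $J$ a window with $|J|\ge2$. Partition
the $J$-tiles into \emph{blocks}, the tiles of a block having the same
endpoints. Then there are a tiled network $\Lambda'$ and a rank-preserving
graph morphism $\pi:\Lambda'\to\Lambda$ with the following properties. Let
$x<y$ be a segment of $\Lambda'$, with window $K$ and image $X<Y$.
\begin{itemize}
\item[(a)] All paths of $P(X,Y)$ have the same number $m\ge1$ of lifts in
$P(x,y)$.
\item[(b)] If $K\not\supseteq J$, then $m=1$, and the tiles from $x$ to $y$
are the isomorphic lifts of the tiles from $X$ to $Y$.
\item[(c)] If $K=J$, the tiles from $x$ to $y$ consist of $m$ copies of the
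horizontal sum of each block from $X$ to $Y$, lying above that block.
\item[(d)] If $K\supseteq J$, a tile from $X$ to $Y$ whose intervals with
window $J$ all form singleton blocks lifts isomorphically to $m$ tiles from
$x$ to $y$.
\end{itemize}
\end{lemma}

\begin{note}\label{note:double}
We also need the elementary operation of \emph{doubling} at $J=[i,j]$. Take
two copies of $\Lambda$, and identify them in the ranks $\le i$ and in the
ranks $\ge j$. The tiles are those of the two copies. Then (a)--(d) hold for
the partition into singletons, with $m=2$ when $K\supseteq J$.
\end{note}

\Proof[ of Theorem~\ref{th:main}] We fix $M$ and argue by induction on $n$.
For $n=7$ the hypothesis of Lemma~\ref{lem:start} is empty. Fix $\eps>0$ small
enough for that lemma, and such that
\begin{equation}\label{eq:atoms}
4z_{0n}<z_{1n},
\end{equation}
which is possible by Proposition~\ref{prop:z}. List the windows of lengths
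$3,\dots,n-1$ as $J_1,\dots,J_R$, by nondecreasing length. Let $\eta>0$ be
small and put $\eta_t=\eta^{R+1-t}$ for $0\le t\le R$, so that
$\eta_{t-1}=\eta\,\eta_t$. The implied constants below do not depend on
$\eta$. We start from the network of Lemma~\ref{lem:start}, with
$$
y_{J_t}=z_{J_t}+\eta_t,\qquad \omega=\eta_0\le 1/M .
$$

We treat the windows one at a time, first those of length $2$ and then
$J_1,\dots,J_R$. To treat $J$ means to double at $J$, to choose blocks, and to
apply Lemma~\ref{lem:glue}. After each operation, the good tiles are by
definition the lifts of good tiles given by (b) and (d). Property (ii) and the
last assertion of (iii) are preserved. By (b), the treatment of $J$ changes
neither the isomorphism types nor the densities of the tiles in a window not
containing $J$. This applies in particular to all windows treated earlier.

For $|J|=2$, each segment has after doubling an even number of tiles with one
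maximal chain. We group these in pairs and leave the other tiles as
singletons. Afterwards all tiles of rank $2$ are Eulerian and have density
$\frac12$, and the densities of the good tiles are unchanged.

We claim that the following holds after the treatment of $J_1,\dots,J_t$.
\begin{itemize}
\item[$(1_t)$] In a segment whose window $K$ is a step or has been treated,
all tiles are Eulerian and their density is $z_K+O(\eta_t)$. If $|K|=7$, each
of them has at least $M$ maximal chains.
\item[$(2_t)$] In a segment with window $J_u$, $u>t$, the good tiles have
density $z_{J_u}+\eta_u+O(\eta_t)$.
\end{itemize}
This is true for $t=0$. Assume it for $t-1$, double at $J=J_t$, and consider a
segment with window $J$, having $p$ paths. Note that $1/p\le\eta_0$. All
proper intervals of the tiles of this segment are Eulerian.

If $|J|$ is odd, we leave the good tiles as singletons and put all the other
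tiles of the segment in one block. Its horizontal sum is Eulerian by
Note~\ref{note:odd}.

If $|J|$ is even, the sum of $\chi$ over the tiles of the segment is an even
integer $2\nu$, because of the doubling. By \eqref{eq:count} and \eqref{eq:z},
$$
\nu=p\,\bigl(z_J+O(\eta_{t-1})\bigr),
$$
whereas there are $p\,(z_J+\eta_t+O(\eta_{t-1}))$ good tiles. For small
$\eta$, it follows that $\nu\ge1$ and that there are at least $\nu$ good
tiles. We leave $\nu-1$ of them as singletons, and put all the other tiles of
the segment in one block. A good tile has $\chi=2$, so the horizontal sum of
this block has $\chi=2\nu-2(\nu-1)=2$, and is Eulerian.

In both cases the sum of the last block has at least $1/\omega\ge M$ maximal
chains, by (iii), and the number of blocks is $p\,(z_J+O(\eta_t))$. Together
with (c) and (ii), this gives $(1_t)$.

The good tiles put in the last block have density $O(\eta_t)$ and boundedly
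many maximal chains. They therefore carry a proportion $O(\eta_t)$ of the
paths of each segment with window $J$. Hence, in a segment with window
$K\supsetneq J$, a proportion $O(\eta_t)$ of the paths run through a maximal
chain of one of them. By (ii), a good $K$-tile to which (d) does not apply has
such a path as a maximal chain. These tiles thus have density $O(\eta_t)$,
which gives $(2_t)$.

After the last step, let $L$ be the horizontal sum of all full tiles. Its
proper intervals are Eulerian, and those of rank $7$ have at least $M$ maximal
chains. Also $e(L)\ge1/\omega\ge M$. If $n$ is odd, we are done by
Note~\ref{note:odd}.

If $n$ is even, \eqref{eq:count} and \eqref{eq:z} show that
$\chi=\chi(L)=e(L)(2z_{0n}+O(\eta))$ and that $L$ has
$e(L)(z_{1n}+O(\eta))$ atoms. So for small $\eta$ we have $\chi\ge1$, and by
\eqref{eq:atoms} there are at least $2\chi$ atoms. Form the horizontal sum of
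$2\chi+1$ copies of $L$. There are $(2\chi+1)\chi$ pairs of copies. For all but
two of these pairs, identify an atom of one copy with an atom of the other,
using each atom at most once. The resulting poset $L'$ has $\chi(L')=2$. Its
proper lower intervals are those of $L$, and two copies share at most one
atom, so meets exist and $L'$ is a lattice. Its only new proper intervals are
the $[x,\hat1]$ with $x$ a shared atom. Each is the horizontal sum of two
intervals of $L$ of odd rank $n-1$. It is therefore Eulerian, and has at least
$M$ maximal chains if $n-1=7$.
\End

\subsection{Construction of the initial tiling}

We now prove the first lemma.

\Proof[ of Lemma~\ref{lem:start}] Let $L_0$ be the Boolean lattice of rank
$n$. For each window $I$ with $7\le|I|<n$, fix a lattice of rank $|I|$ given
by the hypothesis. Add chains below and above it, so that it occupies the
window $I$ in a lattice $L_I$ of rank $n$. We call $0$ and these windows $I$
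\emph{colours}.

\smallskip\noindent\emph{The network.}
Let $Q$ be a large integer. A \emph{mark} is an element of
$\{1/Q,2/Q,\dots,1\}$. A vertex of rank $l$ consists of an element of rank $l$
in the lattice of each colour, and of a mark $m_J$ for each window $J=[i,j]$
with $i<l<j$. An edge at a given step consists of a cover relation at that
step in each lattice, and of a mark $m_J$ for each window containing the step.
Its endpoints are obtained by restriction. Thus, in a segment with window $K$,
a path is determined by the following independent choices: a maximal chain of
a given interval in each lattice, and a mark $m_J$ for each $J\subseteq K$.

The mark of a step determines its colour. To this end, we divide $(0,1]$ into
intervals, one of length $\delta_I$ for each colour $I$ containing the step,
and a remaining one for the colour $0$. The $\delta_I$ will be chosen below.

To obtain the tile of a path, cut the path into maximal runs of steps of the
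same colour. Within each run, let the chain in the lattice of that colour vary
with fixed endpoints, and keep all other data fixed. The result is a stack of
intervals of our lattices, the top of each being the bottom of the next. This
is a lattice. Two of its vertices are comparable if they lie in different
runs. If they lie in the same run and are comparable in the network, then they
are comparable in the lattice of that colour. Hence (T1) holds, and (T2), (T3)
and (i) are clear.

\smallskip\noindent\emph{The good tiles.}
These will be tiles of a single colour whose marks satisfy certain
inequalities. Their density in a segment is the mean, over its paths, of the
function equal to $1/e(c)$ if the tile $c$ of the path is good and to $0$
otherwise. We compute the limit of this mean as $Q\to\infty$, in which the
marks become independent and uniform on $(0,1]$. The convergence is uniform
over the segments, since our lattices have finitely many intervals.

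Consider first a colour $I\ne0$. To each interval $c$ of $L_I$ of rank at
least $3$, whose window $J$ lies in $I$, we attach a threshold
$\tau(c)\in(0,1]$. A tile of colour $I$ which is a copy of $c$ is good if
$m_{J'}\le\tau(c')$ for every subinterval $c'\subseteq c$ of rank at least
$3$, where $J'$ is the window of $c'$. These inequalities hold with
probability $\tau(c)q(c)$, where $q(c)>0$ depends only on the thresholds of
the proper subintervals. By increasing rank, we choose
$$
\tau(c)=\kappa_{I,J}\,e(c)/q(c),
$$
with constants $\kappa_{I,J}>0$ so small that $\tau(c)\le1$. They do not
depend on $\eps$. The good tiles of colour $I$ then have density
$\kappa_{I,J}\delta_I^{|J|}$ in every segment with window $J\subseteq I$,
$|J|\ge3$.

For the colour $0$, put $r=5/6$ and $s=19/20$, and take thresholds $\tau_K$
for $3\le|K|\le6$. A tile of colour $0$ with window $J$ is good if
$3\le|J|\le6$, if $m_K\le\tau_K$ for all $K\subseteq J$ with $|K|\ge3$, and if
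moreover, unless $J$ itself has type $FEF$,
\begin{itemize}
\item $m_K\le r\tau_K$ for each $K\subseteq J$ of type $FEF$;
\item the mark of each step of type $E$ in $J$ lies in the initial part, of
relative length $s$, of the interval assigned to the colour $0$.
\end{itemize}
For each colour, the conditions on a tile imply those on its intervals of rank
at least $3$, so (ii) holds. The good tiles of colour $0$ have density
$$
\frac{\gamma_Jv_J}{|J|!}\prod_{K\subseteq J,\ |K|\ge3}\tau_K ,
$$
where $\gamma_J$ is the probability that all steps of $J$ have colour $0$, and
$v_J$ is the monomial in $r$ and $s$ shown in the table below.

\smallskip\noindent\emph{Choice of the parameters.}
We first take $y_J=z_J$. For $7\le|J|<n$, we have to solve
$$
\sum_{I\supseteq J}\kappa_{I,J}\,\delta_I^{|J|}=z_J .
$$
This system is triangular. By descending induction on $|J|$, it has for small
$\eps$ a positive solution with $\delta_J$ of order $\eps^{1-5/|J|}$. Indeed,
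a term with $I\supsetneq J$ then has order $\eps^{|J|-5|J|/|I|}=o(z_J)$. In
particular $\delta_I=O(\eps^{2/7})$ and $\gamma_J\to1$.

For $3\le|J|\le6$, the colours $I\ne0$ contribute $O(\eps^{2|J|/7})$, which is
$o(z_J)$ by Proposition~\ref{prop:z}. Put
$$
w_J=\frac{|J|!}{\gamma_Jv_J}
\Bigl(z_J-\sum_{I\supseteq J}\kappa_{I,J}\,\delta_I^{|J|}\Bigr)>0,
$$
and $w_J=1$ for $|J|\le2$. The remaining equations
$\prod_{K\subseteq J,\,|K|\ge3}\tau_K=w_J$ are solved by
$$
\tau_{[i,j]}=\frac{w_{[i,j]}\,w_{[i+1,j-1]}}{w_{[i,j-1]}\,w_{[i+1,j]}}>0 .
$$
Proposition~\ref{prop:z} gives their limits as $\eps\to0$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
J& EFE&FEF&|J|=4&EFEFE&FEFEF&|J|=6\\ \hline
v_J& s^2&1&s^2r&s^3r&s^2r^2&s^3r^2\\
\lim\tau_J&\frac{6a(1-a)}{s^2}&6b&\frac{2}{3(1-a)r}&\frac{5sr}{4}&0&\frac35
\end{array}
$$
The first four limits are $\frac{8856}{9025}$, $\frac{24}{25}$,
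$\frac{40}{41}$ and $\frac{95}{96}$. So for small $\eps$, all $\tau_J$ lie
strictly between $0$ and $1$, and $\sum_I\delta_I<1$.

Once $\eps$ is fixed, these solutions depend continuously on the right-hand
sides. They therefore remain admissible when the $z_J$ are replaced by nearby
numbers $y_J$. For large $Q$, this gives the first assertion of (iii).
Finally, consider the paths of colour $0$ in a segment with window $J$,
subject to $m_J>\tau_J$ if $|J|\le6$. Their tiles are not good, and their
proportion has a positive limit. As the segment has at least $Q$ paths, the
second assertion follows.
\End

\subsection{Merging tiles}

It remains to prove the second lemma. We shall glue many copies of the full
tiles along sublattices, following a pattern given by Theorem~\ref{th:otto}.

\Proof[ of Lemma~\ref{lem:glue}] Let $J=[i,j]$, and let $A$ be the set of
$J$-tiles belonging to blocks with at least two members. We may assume that
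$A\ne\emptyset$.

\smallskip\noindent\emph{The pattern.}
Define a bipartite graph $\Gamma$ with edges labelled by $A$. Its nodes are
the full tiles and the triples $(c_-,\mathcal B,c_+)$, where $\mathcal B$ is a
nonsingleton block, $c_-$ is a tile from $\hat0$ to the bottom of
$\mathcal B$, and $c_+$ is a tile from the top of $\mathcal B$ to $\hat1$. For
each $c\in\mathcal B$, an edge labelled $c$ joins this triple to the full tile
$c_-cc_+$. Attach to each node $v$ a subgraph $L_v$ of $\Lambda$, namely the
full tile itself, or $c_-\cup c_+$. Observe that $c_-\cup c_+$ is a sublattice
of $c_-cc_+$.

The edges at a node have distinct labels, since a full tile and its interval
$c$ determine the triple. So $c\in A$ defines an involution $t_c$ of the
nodes, which exchanges the ends of each edge labelled $c$ and fixes the other
nodes. The $t_c$ are nontrivial and distinct, as is seen from their action on
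the triples. Let $G$ be the group that they generate, and let $B$ be its
Cayley graph, with edges $\{g,t_cg\}$ labelled $c$. Let $H$ be a covering of
$B$ as in Theorem~\ref{th:otto}. Each vertex $h$ of $H$ has one neighbour
$c\cdot h$ for each label $c$, and these neighbours are distinct. For
$\alpha\subseteq A$, we speak of $\alpha$-cosets, using the edges with labels
in $\alpha$.

Let $\Gamma\times H$ be the graph in which $(v,h)$ is joined to
$(v',c\cdot h)$ whenever $v$ and $v'$ are joined by an edge labelled $c$. Let
$\Omega$ be a component of this graph. If $g\in G$ is the image of $h$, then
$g^{-1}v$ takes a constant value $v_0$ for $(v,h)\in\Omega$. Hence the
projection to $H$ maps $\Omega$ isomorphically onto a $\beta$-coset, where
$\beta$ consists of the edges $\{g,t_cg\}$ such that $gv_0$ has an edge
labelled $c$. We regard $\Omega$ as a coset in this way.

\smallskip\noindent\emph{The new network.}
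For a vertex $X$ of $\Lambda$, let
$$
\alpha_X=\{c\in A:\ X\le\min c\ \text{ or }\ X\ge\max c\}.
$$
Along a path these sets decrease up to rank $i$, are empty strictly between
$i$ and $j$, and increase from rank $j$ on. For an edge $\xi$, let
$\alpha_\xi$ be the smaller of the sets attached to its ends. The vertices and
edges of $\Lambda'$ are the pairs $(\xi,T)$, where $\xi$ is a vertex or an
edge of $\Lambda$ and $T$ is an $\alpha_\xi$-coset. The ends of an edge are
given by the cosets containing $T$, and $\pi(\xi,T)=\xi$. Each $h\in H$
defines a section $\iota_h$ of $\pi$, by taking the cosets containing $h$.
Since $H$ is connected, $\Lambda'$ is a network.

Let $x=(X,T)$ and $y=(Y,U)$, where $X<Y$ has window $K$. If $K\supseteq J$,
the lifts from $x$ to $y$ of a path $p\in P(X,Y)$ are the $\iota_h(p)$ with
$h\in T\cap U$, and these are distinct. If $K\not\supseteq J$, the sets
$\alpha$ are monotone along $p$. There is then one lift if $T$ meets $U$, and
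none otherwise. This proves (a), and shows that
\begin{equation}\label{eq:order}
(X,T)\le(Y,U)\iff X\le Y\ \text{ and }\ T\cap U\ne\emptyset .
\end{equation}

For each component $\Omega$, put
$$
L_\Omega=\bigcup_{(v,h)\in\Omega}\iota_h(L_v).
$$
Along an edge of $\Gamma$ labelled $c$, the sections $\iota_h$ and
$\iota_{c\cdot h}$ agree on $c_-\cup c_+$. Thus the term of a triple is
contained in the terms of its neighbours. We shall show that the $L_\Omega$
and their intervals form the required tiling.

For a vertex or edge $x=(\xi,T)$ of $L_\Omega$, let $\Omega_x=\Omega\cap T$.
We claim that
\begin{equation}\label{eq:support}
\Omega_x=\{(v,h)\in\Omega:\ x\in\iota_h(L_v)\}.
\end{equation}
The right-hand side is a nonempty subset of $\Omega_x$. By (O2), $\Omega_x$ is
a coset, connected by edges of $\Omega$ with labels in $\alpha_\xi$. If $\xi$
lies in a full tile $c_-cc_+$ and $c\in\alpha_\xi$, then $\xi\in c_-\cup c_+$
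by (T1). So the condition $\xi\in L_v$ propagates along these edges, which
proves \eqref{eq:support}.

\smallskip\noindent\emph{Property (T1).}
Let $x=(X,T)$ and $y=(Y,U)$ be vertices of $L_\Omega$, with $x\le y$ in
$\Lambda'$. By \eqref{eq:order}, the cosets $\Omega$, $T$, $U$ meet pairwise,
so $\Omega_x\cap\Omega_y\ne\emptyset$ by (O3). Thus $x$ and $y$ lie in a
common copy of a full tile, and they are joined there by a path. Hence
$L_\Omega$ carries the order induced by $\Lambda'$. Two parallel edges of
$L_\Omega$ would have the same coset, and by \eqref{eq:support} would lie in
the same copy of a tile. So there are none, and $L_\Omega$ is the Hasse
diagram of a graded poset.

To see that it is a lattice, it suffices to show that whenever
$x_1,x_2\le y_1,y_2$, there is an element $u$ with $x_1,x_2\le u\le y_1,y_2$.
In the cycle $\Omega_{x_1},\Omega_{y_1},\Omega_{x_2},\Omega_{y_2}$, each coset
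meets the next. By (O4), either $\Omega_{x_1}$ meets $\Omega_{x_2}$, or
$\Omega_{y_1}$ meets $\Omega_{y_2}$. The two cases are dual, so assume the
first. By (O2), the set $V=\Omega_{x_1}\cap\Omega_{x_2}$ is connected. For
$(v,h)\in V$, take the join of $x_1$ and $x_2$ in $\iota_h(L_v)$. For adjacent
nodes, one of these lattices is a sublattice of the other, so this join is an
element $u$ independent of $(v,h)$. By (O3), $V$ meets both $\Omega_{y_1}$ and
$\Omega_{y_2}$. Hence $u\le y_1$ and $u\le y_2$.

\smallskip\noindent\emph{The intervals.}
Every path of $\Lambda'$ lies in some $L_\Omega$. To prove (T2), we must check
that an interval $[x,y]$ of $L_\Omega$ is determined by any one of its maximal
chains, independently of $\Omega$. Write $x=(X,T)$ and $y=(Y,U)$, and let $K$
be the window.

Suppose that $K\not\supseteq J$. By symmetry, assume that $X$ has rank greater
than $i$. The coset of every vertex or edge above $x$ then contains $T$.
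Choose $(C,h)\in\Omega_x$ with $C$ a full tile. By \eqref{eq:support}, $[x,y]$
is the image under $\iota_h$ of the interval $[X,Y]$ of $C$. It is therefore
the unique lift from $x$ to $y$ of a tile of $\Lambda$. This gives (T2) for
such windows, and also (b).

Suppose that $K\supseteq J$. A path $\iota_h(p)$ from $x$ to $y$ has a vertex
of rank $i+1$ with coset $\{h\}$, and the cosets of all its vertices and edges
contain $h$. By \eqref{eq:support}, it lies in $L_\Omega$ if and only if there
is a node $(C,h)\in\Omega_x\cap\Omega_y$, with $C$ a full tile containing $p$.
Consider the following two moves on $P(x,y)$:
\begin{itemize}
\item replace $\iota_h(p)$ by $\iota_h(p')$, where $p$ and $p'$ are maximal
chains of the same tile;
\item replace $\iota_{c\cdot h}(p_-qp_+)$ by $\iota_{c'\cdot h}(p_-q'p_+)$,
where $q$ and $q'$ are maximal chains of tiles $c,c'\in A$ of the same block.
\end{itemize}
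The first move stays at one node of $\Omega$. The second passes from one
neighbour of a triple to another, along edges with labels in
$\alpha_X\cap\alpha_Y$. Hence the set of maximal chains of $[x,y]$ is closed
under both moves. Conversely, $\Omega_x\cap\Omega_y$ is connected by such
edges, by (O2). For a triple in this set we have $X\in c_-$ and $Y\in c_+$, so
each passage through it is realized by a move of the second kind. The maximal
chains of $[x,y]$ therefore form exactly one class under the moves. Since the
moves do not refer to $\Omega$, this proves (T2). Property (T3) holds by
construction.

If $K=J$, the classes above a nonsingleton block $\mathcal B$ give the tiles
$\bigcup_{c\in\mathcal B}\iota_{c\cdot h}(c)$, one for each $h\in T\cap U$.
These are horizontal sums, because the $c\cdot h$ are distinct. For a tile as
in (d), the second move never applies, so its lifts by the $\iota_h$ with
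$h\in T\cap U$ are tiles. This proves (c) and (d).
\End

\section{Intervals of rank five}

The construction started from a solution of \eqref{eq:euler} of degree five.
We conclude by showing that lattices cannot approach a solution of degree
four.

\begin{theorem}\label{th:five}
There is a constant $M_0$ such that every Eulerian lattice of rank at least
$13$ has an interval of rank $5$ with at most $M_0$ maximal chains.
\end{theorem}

\Proof It is enough to treat rank $13$. Suppose that for each $M$ there is an
Eulerian lattice $L$ of rank $13$ whose intervals of rank $5$ all have at
least $M$ maximal chains. The numbers $S^I(L)/e(L)$ lie in $[0,1]$, and are at
most $1/M$ if $I$ has a part $\ge5$. Let $\varphi$ be a limit point of the
corresponding linear forms on $\Sym_{13}$. It vanishes on the ideal generated
by the relations \eqref{eq:euler} and the $S_k$ with $k\ge5$.

Put $x=S_1$ and $D=x^3-6S_3$. Modulo this ideal, the Euler relations of
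degrees $2$ and $4$ give $2S_2=x^2$ and $24S_4=x^4-2Dx-2xD$. Those of degrees
$6$ and $8$, namely $S_3^2=S_2S_4+S_4S_2$ and $S_4^2=0$, become
\begin{gather}
Dx^3+3xDx^2+3x^2Dx+x^3D+2D^2=x^6,\label{eq:six}\\
(x^4-2Dx-2xD)^2=0.\label{eq:eight}
\end{gather}
Let $d_{i,j,\dots}$ be the value of $\varphi$ on the word in $x$ and $D$ of
degree $13$ whose factors $D$ begin at the positions $i,j,\dots$ For example,
$d_i=\varphi(x^{i-1}Dx^{11-i})$. An Eulerian lattice of rank $3$ has at least
three atoms, hence at least six maximal chains. Thus $0\le D\le x^3$ in the
incidence algebra of $L$. So all these numbers are nonnegative, and
$d_{i,j,k}\le d_{i,j}$.

Placing \eqref{eq:six} and \eqref{eq:eight} at position $i$, we obtain
\begin{gather*}
d_i+3d_{i+1}+3d_{i+2}+d_{i+3}=1-2d_{i,i+3},\tag{$A_i$}\\
d_i+d_{i+1}+d_{i+4}+d_{i+5}
=\tfrac12+2\sum_{j=i}^{i+1}\ \sum_{k=i+4}^{i+5}d_{j,k},\tag{$B_i$}
\end{gather*}
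for $i\le8$ and $i\le6$ respectively. Let $1\le i\le4$. The combinations
$A_i+A_{i+4}$ and $B_i+2B_{i+1}+B_{i+2}$ have the same left-hand side. The
right-hand side of the first is at most $2$, and that of the second is at
least $2$. Therefore
$$
d_{i,i+3}=d_{i,i+4}=d_{i,i+5}=0 .
$$
Now place a factor $D$ at position $i$. Relation \eqref{eq:six} at position
$i+3$ gives $d_{i,i+6}=d_i$, and at position $i+4$ it gives
$3d_{i,i+6}\le d_i$. Hence $d_1=d_2=d_3=d_4=0$. Since also $d_{1,4}=0$, this
contradicts $(A_1)$.
\End

\end{document}
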